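\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
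\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Res}{Res}

\title{Embeddings between derived categories of reduced projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ and $Y$ be connected reduced projective curves over an algebraically closed field of any characteristic. We show that there is a fully faithful exact functor $\perf X\to\perf Y$ exactly when there is a morphism $f\colon Y\to X$ with $\mathbf Rf_*\O_Y=\O_X$. No condition is placed on the singularities, the genus or the number of components. This extends Spence's reconstruction theorem from equivalences between integral curves to embeddings between reduced curves.
\end{abstract}
\maketitle
\setcounter{secnumdepth}{1}
\setcounter{tocdepth}{1}
\tableofcontents

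\section{Introduction}

Bondal and Orlov \cite{BO} recovered a smooth projective variety with ample or anti-ample canonical bundle from its derived category. Their theorem was carried over to Gorenstein varieties in \cite{Ballard,SS}. Recently Ito and Olander \cite{IO} proved it for Gorenstein schemes whose dualizing sheaf is nowhere torsion. These arguments rest on the fact that an equivalence commutes with the Serre functor.

More is known in dimension one. Elliptic curves are treated in \cite{HVdB}, and reduced curves with trivial dualizing sheaf in \cite{LM,LMTP}. Spence \cite{Spence} replaced the Serre functor by the Rouquier functor and proved that, in characteristic zero, a non-Gorenstein integral projective curve $X$ is determined among integral projective varieties by $\perf X$. This completed the picture for integral complex curves.

Here we ask when $\perf X$ merely \emph{embeds} in $\perf Y$. Call a morphism $f\colon Y\to X$ a \emph{contraction} if $\O_X\to\mathbf Rf_*\O_Y$ is an isomorphism. A contraction of curves collapses some trees of rational curves and preserves the arithmetic genus, and its derived pullback is fully faithful. Every curve is the target of many contractions, so embeddings are plentiful. They need not commute with Serre or Rouquier functors. Their images need not be admissible either, so the indecomposability theorems of \cite{Okawa,Spence2,LMS} do not control them. Nevertheless, an embedding exists only when a contraction does.

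\begin{thmA}
Let $k$ be an algebraically closed field, $Y$ a connected reduced projective curve over $k$, and $X$ a nonempty reduced projective $k$-scheme. There is a fully faithful exact $k$-linear functor $\perf X\to\perf Y$ if and only if there is a contraction $Y\to X$.
\end{thmA}

The theorem of \cite{Spence} is a special case, and we obtain it in the following stronger form.

\begin{corB}
Let $X$ and $Y$ be connected reduced projective curves over $k$.
\begin{enumerate}
\item If each of $\perf X$ and $\perf Y$ embeds in the other, then $X\cong Y$.
\item If $Y$ is integral and $\Phi\colon\perf X\to\perf Y$ is fully faithful, then $X\cong Y$ and $\Phi$ is an equivalence.
\end{enumerate}
\end{corB}

Theorem A does not assert that every embedding is a pullback. Reducible curves can have nonstandard autoequivalences, such as the half-spherical twists of \cite{Arai}, and these can be interlaced with pullbacks. The field must be algebraically closed, because of the derived equivalent genus one curves of \cite{AKW}.

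The paper has two parts. An embedding $\Phi$ sends line bundles to complexes which, after a normalization, have rank one and acyclic traceless endomorphisms. Section 2 studies such complexes. In positive genus they can fail to be invertible only along rational tails and subcurves on which the dualizing sheaf of the remaining curve is trivial. The use of canonical forms to restrict supports comes from \cite{Okawa,KO}. Section 3 contains the proof. Where all these complexes are invertible, the Lunts--Orlov kernel of $\Phi$ is a graph and defines $f$. We extend $f$ over the tails by smoothing them in a surface, and over the other subcurves by comparing differentials and counting components.

\subsection{Conventions}
The field $k$ is algebraically closed. A \emph{curve} is a connected reduced projective $k$-scheme of dimension one, its \emph{genus} is $h^1(\O)$, and a \emph{line} is a curve isomorphic to $\PP^1$. Components are irreducible components unless called connected. For a subcurve $S$ we write $S^c$ for the union of the other components. Pullbacks, pushforwards, tensor products and duals of complexes are derived. An \emph{embedding} is a fully faithful exact $k$-linear functor.

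A complex $M$ is \emph{acyclic} if $\mathbf R\Gamma(M)=0$. On a curve, the spectral sequence $H^p(\mathcal H^q M)\Rightarrow H^{p+q}(M)$ degenerates. Hence the cohomology sheaves of an acyclic coherent complex are \emph{torsion-free}: they have no nonzero subsheaves of finite length. The \emph{rank} and the \emph{total rank} of a complex on a component are the alternating sum and the sum of the generic ranks of its cohomology sheaves. If $E$ is perfect of rank one, the trace gives a splitting $\sEnd(E)=E^\vee\otimes E=\O\oplus\sEnd_0(E)$, and $\sEnd_0(E)$ is self-dual.

\section{Perfect complexes on curves}

\subsection{Differentials and bridges}
We use Rosenlicht's description of the dualizing sheaf. At a point $y$ of a curve $Y$, the modules $\O_{Y,y}$ and $\omega_{Y,y}$ are each other's annihilators under the pairing $\sum_b\Res_b(us)$ between rational functions and rational forms, where $b$ runs over the branches at $y$. For a finite set $\Delta\subset Y$ put $\Omega(Y,\Delta)=\Hom(I_\Delta,\omega_Y)$. This is a space of rational forms, equal to $H^0(\omega_Y)$ if $|\Delta|\le1$.

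\begin{lemma}\label{forms}
Let $W\subset Y$ be a connected subcurve and let $\Delta\ne\emptyset$. Let $W^*=W^c\cup\Delta$, with its reduced structure, and let $a$ be the number of connected components of $W^*$ that miss $\Delta$. The restrictions to $W$ of the forms in $\Omega(Y,\Delta)$ make up a space of dimension
\[ g(W)+\len(W\cap W^*)-1-a. \]
\end{lemma}
\begin{proof}
Restriction is dual to $H^1(I_{W^*})\to H^1(I_\Delta)$. The kernel of this map is $H^0(I_\Delta/I_{W^*})=k^a$, and $I_{W^*}$ is the ideal of $W\cap W^*$ in $W$.
\end{proof}

\begin{lemma}\label{criterion}
Let $X,Y$ be curves of the same genus, and let $f\colon Y\to X$ be a map of sets induced by a morphism from the normalization of $Y$. Suppose that each component of $X$ is dominated by exactly one component of $Y$, and birationally so. For a form $s$ on $Y$, let $f_*s$ be the resulting form on $X$. If $f_*$ maps $H^0(\omega_Y)$ injectively into $H^0(\omega_X)$, then $f$ is a morphism and a contraction.
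\end{lemma}
\begin{proof}
Let $x=f(y)$, $u\in\m_x$ and $s_y\in\omega_{Y,y}$. If $Y^{\rm sn}$ is the seminormalization, then $H^0(\omega_Y)$ surjects onto $H^0(\omega_Y/\omega_{Y^{\rm sn}})$. So there is $s\in H^0(\omega_Y)$ such that $s-s_y$ has at most simple poles over $y$ and $s$ has at most simple poles elsewhere. Since $f^*u$ vanishes on $f^{-1}(x)$,
\[ \sum_{b\text{ at }y}\Res_b(f^*u\cdot s_y)=\sum_{b\text{ at }x}\Res_b(u\,f_*s)=0. \]
Thus $f^*u\in\O_{Y,y}$, and $f$ is a morphism. The map $H^1(\O_X)\to H^1(\O_Y)$ is dual to $f_*$, hence bijective. By the Leray sequence the finite length sheaves $R^0f_*\O_Y/\O_X$ and $R^1f_*\O_Y$ vanish.
\end{proof}

A curve of genus zero is a tree of lines, and its singularities are unions of coordinate axes. It has a retraction $\rho_C$ onto each component $C$, which collapses the other components.

\begin{definition}
A \emph{bridge} is a curve $S$ of genus zero with a subscheme $Z$ of length two, such that the one-dimensional space $\Hom(I_Z,\omega_S)$ is spanned by a form that is nonzero on every component. Its \emph{pinching} $\bar S$ is the curve with structure sheaf $k+I_Z$, in which $Z$ has become one point.
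\end{definition}

The next lemma is essentially the classification of minimal genus one curves; compare \cite{Smyth}.

\begin{lemma}\label{bridges}
\begin{enumerate}
\item A bridge has one of two types. A \emph{multiplicative} bridge is a chain of lines, with $Z$ two smooth points at opposite ends; then $\Pic^0\bar S=\mathbb G_m$. An \emph{additive} bridge is a union of lines through one point, with $Z$ a tangent vector there all of whose coordinates are nonzero; then $\Pic^0\bar S=\mathbb G_a$.
\item Let $(S,Z)$ and $(W,Z')$ be bridges of the same type, where $W$ has no more components than $S$. There is a contraction $S\to W$ inducing $Z\cong Z'$. In the multiplicative case the bijection $Z\to Z'$ can be prescribed. In the additive case it can be made to match given generators of $\Hom(I_Z,\omega_S)$ and $\Hom(I_{Z'},\omega_W)$.
\item A curve with trivial dualizing sheaf and a singular point $q$ is the pinching of a bridge, with $q$ the image of $Z$.
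\item If $S\subsetneq Y$ is a connected subcurve and $\omega_Y$ is trivial near $S$, then $(S,S\cap S^c)$ is a bridge. If it is multiplicative, both points of $S\cap S^c$ are nodes of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a component $C$, the form is a section of $\omega_C(\rho_C(Z))$, where $\rho_C(Z)$ is the scheme-theoretic image. So every $\rho_C$ embeds $Z$, which leaves only the two stated shapes. Also $\Pic^0\bar S=\O_Z^\times/k^\times$.

(2) Collapse the surplus lines and identify the remaining ones with the lines of $W$. In the additive case use on each line a coordinate $z$ in which the given form is $dz$.

(3) Put $\O_S=\sEnd(\m_q)=\sHom(\m_q,\O)$ and $I_Z=\m_q$. By duality $h^0(\O_S)=1$, $h^1(\O_S)=0$ and $\omega_S\cong I_Z$, and $Z$ has length two.

(4) Let $Z=S\cap S^c$. Then $\omega_S\cong I_Z$, so $2g(S)-2+\len Z=0$. As $Z\neq\emptyset$, this gives a bridge. Likewise $\omega_{S^c}$ is, near $Z$, the ideal of $Z$ in $S^c$. If the maximal ideal of a curve singularity is a canonical module, then its endomorphism ring is the local ring, so the point is smooth.
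\end{proof}

In the situation of (4), pinching $Z\subset S^c$ to a point $p$ gives a contraction $c\colon Y\to Y/S$. Since $c_*\omega_Y=\omega_{Y/S}$, the ring $R=\hat\O_{Y/S,p}$ is Gorenstein. The completion $R'$ of $\O_{S^c}$ along $Z$ satisfies $R'/R=k$, so $R'=\m^{-1}=\End(\m)$, where $\m\subset R$ is the maximal ideal. We write $\hat Y=Y\times_{Y/S}\Spec R$.

\subsection{Acyclic complexes}
Let $Y$ have genus $g\ge1$, let $\Delta$ be a finite set of smooth points, and let $s\in\Omega(Y,\Delta)$ be general. Denote by $Y^s$ the union of the components on which $s\ne0$.

\begin{lemma}\label{core}
Let $Y'$ be a connected component of $Y^s$. Every connected component of $Y'^c$ meets $Y'$ in one reduced point, and $s|_{Y'}\in\Omega(Y',\Delta\cap Y')$. Furthermore:
\begin{enumerate}
\item Every component containing two points of $\Delta$ lies in $Y^s$, and at most one connected component of $Y^s$ meets $\Delta$.
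\item If $Y'=Y^s$, the connected components of $Y'^c$ have genus zero. We call them \emph{tails}.
\item If $g=1$ and $\Delta=\emptyset$, then $Y'=Y^s$ and $s$ trivializes $\omega_{Y'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{forms} to a component $D\not\subset Y^s$, replacing $\Delta$ by a point if it is empty. It shows that $D$ is a line, that each connected component of $D^c\cup\Delta$ meets $D$ in one reduced point, and that only one of these meets $\Delta$. A path leaving $Y'$ must start along such a line, so it can neither return to $Y'$ elsewhere nor lead from points of $\Delta$ in $Y'$ to points of $\Delta$ in another connected component of $Y^s$. This gives the first assertion and (1). Near $Y'$ the form $s$ is killed by the ideal of $Y'$, so it is a section of $\omega_{Y'}(\Delta\cap Y')$.

A regular form on a subcurve extends by zero to $Y$. This gives (2), and the connectedness in (3). In (3) the injection $s\colon\O_{Y'}\to\omega_{Y'}$ is onto, because both sheaves have $\chi=0$.
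\end{proof}

Fix $Y'$, and let $r\colon Y\to Y'$ be the retraction that collapses $Y'^c$. For a perfect complex $M$ on $Y$, the form $s|_{Y'}$ gives maps on $Y'\setminus\Delta$
\begin{equation}\label{bal}
r_*M\longrightarrow M|_{Y'}\longrightarrow M|_{Y'}\otimes\omega_{Y'}\longrightarrow r_*(M\otimes\omega_Y).
\end{equation}
The composite is generically an isomorphism. We say that $M$ is \emph{balanced} at $y\in Y'\setminus\Delta$ if the composite is an isomorphism at $y$. This property passes to direct summands.

\begin{lemma}\label{balanced}
Let $M$ be balanced at $y$. The following statements hold near $y$.
\begin{enumerate}
\item The map $r_*M\to M|_{Y'}$ is split injective, and its cone is a sum of shifts of $k(y)$. It is an isomorphism if $Y'$ is singular at $y$.
\item $M^\vee$ is balanced at $y$, and the pairing $r_*M\otimes r_*M^\vee\to r_*\O_Y\to\O_{Y'}$ is perfect. If $y\in\supp r_*M$, then $s$ generates $\omega_{Y',y}$.
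\item Suppose $M=F^\vee\otimes G$, with $F,G$ perfect near $r^{-1}(y)$ and $r_*\sEnd(F)=\O_{Y'}$. Then the counit gives $G\cong(F\otimes r^*r_*M)\oplus G_1$ with $r_*(F^\vee\otimes G_1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The splitting comes from \eqref{bal}. The cone is $\mathbf R\Gamma(T,M|_T\otimes I_y)\otimes_kk(y)[1]$, where $T=r^{-1}(y)$. It is a summand of a perfect complex, so it vanishes if $k(y)$ is not perfect.

(2) By Grothendieck duality $r_*(M\otimes\omega_Y)=\mathbf R\sHom(r_*M^\vee,\omega_{Y'})$, and \eqref{bal} is adjoint to $s$ times the pairing. So \eqref{bal} for $M^\vee$ is dual to \eqref{bal} for $M$, and $M^\vee$ is balanced. By (1), both $r_*M$ and $r_*M^\vee$ are perfect, and $r_*M\cong(r_*M^\vee)^\vee\otimes\omega_{Y'}$. If these complexes are nonzero at $y$, then $\omega_{Y',y}$ has finite projective dimension and is therefore free. The form $s$ generates it, since otherwise \eqref{bal} would vanish after tensoring with $k(y)$. Hence the pairing is perfect.

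(3) Put $A=r_*M$ and $A'=r_*M^\vee$. There are natural maps $F\otimes r^*A\to G\to F\otimes r^*A'^\vee$. The functor $F\otimes r^*(-)$ is fully faithful, so the composite comes from a map $A\to A'^\vee$. Up to the factor $\rk F=\pm1$, this map is the pairing in (2), so it is an isomorphism.
\end{proof}

\begin{proposition}\label{structure}
Let $N$ be a self-dual acyclic perfect complex on a curve $Y$ of genus $g\ge1$, and let $B=\supp N$. Let $\Delta\subset Y\setminus B$ consist of two smooth points on each component not contained in $B$. Then $Y'=Y^s$ is connected, all tails lie in $B$, the complex $N$ is balanced everywhere, and $s$ generates $\omega_{Y'}$ along $\supp r_*N$. A tail attached outside $\supp r_*N$ is attached at a smooth point of $Y'$. If $B=Y$, then $g=1$.
\end{proposition}
\begin{proof}
Let $Y'$ be any connected component of $Y^s$. By Serre duality $N\otimes\omega_Y$ is acyclic. So the cone of \eqref{bal} for $N$ is acyclic with finite support, and it vanishes. Lemma \ref{balanced}(2) gives the claim about $s$.

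Let $T$ be a connected component of $Y'^c$ attached at $y\in\supp r_*N$. The composite $r^*r_*N\to N\to(r^*r_*N^\vee)^\vee$ is an isomorphism on $Y'$. On $T$ it is a map between sums of shifts of $\O_T$. It acts on cohomology sheaves by constant matrices, which are invertible at $y$, so it is an isomorphism on $T$ too. Hence $r^*r_*N$ is a summand of $N$ near $T$, and $T\subset B$. It follows that $r_*N\otimes r_*\O_Y$ has torsion-free cohomology near $y$. But $r_*\O_Y$ has the summand $H^1(\O_T)\otimes_kk(y)[-1]$. Therefore $g(T)=0$.

If $Y'\subset B$, we conclude that $B=Y$, that $\omega_{Y'}$ is trivial and that $g=1$. Then Lemma \ref{core}(3) applies. If no connected component of $Y^s$ lies in $B$, each of them meets $\Delta$. Then Lemma \ref{core}(1) shows that $Y^s$ is connected and that the tails lie in $B$. Finally, if a tail is attached at $y\notin\supp r_*N$, then $N|_{Y'}\ne0$ at $y$, so $y$ is smooth on $Y'$ by Lemma \ref{balanced}(1).
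\end{proof}

\subsection{Complexes of rank one}
The first lemma is a case of the classification of spherical objects by Burban and Kreu\ss ler \cite{BK}. We include a proof that works in every characteristic. It uses the following theorem of Huneke and Wiegand \cite[Theorem 3.1]{HW}: if two nonzero finite modules over a one-dimensional local hypersurface domain have a torsion-free tensor product, then one of them is free.

\begin{lemma}\label{cubic}
On an integral curve of genus one, a perfect complex $E$ of rank one with $\sEnd_0(E)$ acyclic is a shifted line bundle.
\end{lemma}
\begin{proof}
Suppose that the minimal free complex of $E$ at some point occupies the degrees $[a,b]$, with $a<b$. There the ordinary tensor product of $G=\mathcal H^b(E)$ and $G'=\mathcal H^{-a}(E^\vee)$ is $\mathcal H^{b-a}\sEnd_0(E)$, so it is nonzero and torsion-free. Thus $a$ and $b$ are the extreme degrees of $E$ at the generic point. In particular the same interval occurs at every point. Both $G$ and $G'$ are free at the smooth points. The curve is a plane cubic with at most one singular point, and one of them is free there too. Dualizing if necessary, assume that $G$ is a vector bundle. Then $\Ext^1(G[-b],\tau_{<b}E)=0$, so $E$ decomposes. This contradicts $\End(E)=k$.
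\end{proof}

Next we show that acyclic perfect complexes occur only over planar singularities. The argument was suggested by the theorem of Avramov and Levin \cite{AL} on factoring out the socle of a Gorenstein ring.

\begin{lemma}\label{planar}
Let $S\subset Y$ be as in Lemma \ref{bridges}(4). If $S$ is the support of an acyclic perfect complex $N$, then $R$ has embedding dimension two.
\end{lemma}
\begin{proof}
If $S$ is multiplicative, $R$ is a node. So let $R'$ be local, with maximal ideal $\m'=\m+kz$. Then $z\m\subset\m$ and $z^2\in\m$. Suppose that $R$ has embedding dimension $e\ge3$.

For a nonzerodivisor $x\in\m$, the element $zx$ lies in the socle of $R/x$. This ring is Gorenstein of embedding dimension at least two, so $zx\in\m^2+(x)$. Every class in $\m/\m^2$ contains a nonzerodivisor, so $z$ acts on $\m/\m^2$ by a scalar. The scalar is zero because $z^2\in\m$. Thus $\m'\m=\m^2$.

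Let $K$ be the Koszul complex on minimal generators $x_1,\dots,x_e$ of $\m$, and let $\kappa$ be the boundary of a generator of $K_e$. The cycles in $K_{e-1}$ are $R'\kappa$ and the boundaries are $R\kappa$. Since $R$ is Gorenstein, $H_*(K)$ satisfies Poincar\'e duality \cite[Theorem 3.4.5]{BH}. So there are cycles $\zeta\in\m K_1$ and $\eta\in\m K_{e-2}$ such that $\zeta\eta$ is not a boundary.

We claim that $\zeta$ is not a boundary in the Koszul complex of $(x_1,\dots,x_e,z)$ over $R'$. Otherwise $\zeta=\partial a+zb$, with $a\in K_2\otimes R'$ and $b\in K_1\otimes R'$ a cycle. As $\m'\m=\m^2$, the coefficients of $b$ lie in $\m'$. Then $b\eta$ is a cycle in $\m^2K_{e-1}$, so $b\eta\in\m'\kappa$ and $zb\eta\in R\kappa$. Also $a\eta\in K$. Hence $\zeta\eta=\partial(a\eta)+zb\eta$ is a boundary in $K$, a contradiction.

It follows that $\zeta$ gives a nonzero class in the Koszul homology on minimal generators of $\m'$. We may therefore build the acyclic closures of $k$ over $R$ and $R'$, and a map of divided power algebras between them, so that a variable $v$ killing $\zeta$ goes to a variable $v'$. Acyclic closures of the residue field are minimal resolutions \cite[Theorem 6.3.5]{Avramov}, and $v^{(i)}\mapsto v'^{(i)}$. So $\Tor^R_{2i}(k,k)\to\Tor^{R'}_{2i}(k,k)$ is nonzero. Dually,
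\begin{equation}\label{ext}
\Ext^{2i}_{R'}(k,k)\longrightarrow\Ext^{2i}_R(k,k)\quad\text{is nonzero for all }i\geq0.
\end{equation}

Let $N'\ne0$ be the restriction of $N$ to $R'$. The ideal $I$ of $S^c$ in $Y$ is an $\O_S$-module, and $c_*N=0$. So as a complex of $R$-modules $N'\cong\mathbf R\Gamma(S,N|_S\otimes I)[1]$ is a sum of shifts of $k$. A quotient $k$ of the top cohomology of $N'$ gives an $R'$-linear map $u\colon N'\to k[-d]$, and $u$ has a section in $D(R)$. Since $N'$ is perfect, $\xi u=0$ for all $\xi\in\Ext^{2i}_{R'}(k,k)$ with $i\gg0$. Then $\xi$ vanishes over $R$, contradicting \eqref{ext}.
\end{proof}

\begin{proposition}\label{rigid}
Let $\hat Y$ be either
\begin{enumerate}
\item[(a)] a curve with trivial dualizing sheaf, or
\item[(b)] the scheme $Y\times_{Y/S}\Spec R$ for $S$ as in Lemma \ref{bridges}(4), with $R$ of embedding dimension two.
\end{enumerate}
Let $E_1,E_2$ be perfect complexes of rank one on $\hat Y$ with $\sEnd_0(E_i)$ acyclic. If $\det E_1\cong\det E_2$ and $\Ext^{<0}(E_1,E_2)=\Ext^{<0}(E_2,E_1)=0$, then $E_1\cong E_2$.
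\end{proposition}
\begin{proof}
We deform $\hat Y$ so that the complexes become invertible outside codimension two. In case (a) we may assume that $\hat Y$ is reducible, by Lemma \ref{cubic}.

By Lemma \ref{bridges}(4) we can contract lines one at a time, until we reach an integral plane cubic in case (a), or $\Spec R$ in case (b). Each step is undone by an \emph{insertion}: at a singular Gorenstein point with ideal $\m$, glue a line to $\Spec\m^{-1}$ along $\Spec(\m^{-1}/\m)$. Let $Y_0$ be the cubic in case (a). In case (b) let $Y_0$ be a plane curve with complete local ring $R$ at a point $p$. The same insertions give Gorenstein curves $Y_n\to\dots\to Y_0$.

\emph{Step 1: a family.} We perform the insertions in families, following Knudsen's stabilization \cite{Knudsen}. A pencil spanned by $Y_0$ and a smooth curve gives a flat family $\cY_0$ over $A_0=k[t]_{(t)}$. Suppose we have a flat projective family $\cY_i$ over a local Cohen--Macaulay ring $A_i$, with closed fibre $Y_i$ and smooth generic fibres. Let $A_{i+1}$ be the local ring of $\cY_i$ at the next point of insertion. It is Cohen--Macaulay and flat over $A_i$. The family $\cY_i\otimes A_{i+1}$ has a tautological section $\gamma$, with ideal $J$. By relative duality, $J^{-1}=\sHom(J,\O)$ is an extension of $\O_\gamma$ by $\O$ whose formation commutes with base change. Put $\cY_{i+1}=\Proj\Sym J^{-1}$.

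Locally $J^{-1}$ is generated by $1$ and a map $z\colon J\to\O$, and
\[ \Sym J^{-1}=\O[u,v]\big/\{hv-z(h)u: h\in J[u,v]\}. \]
Here $u$ is a nonzerodivisor, and the quotient by $u$ is $\O\oplus\O_\gamma v\oplus\O_\gamma v^2\oplus\cdots$. So $\cY_{i+1}$ is flat over $A_{i+1}$. On the closed fibre the ideal is the intersection of the ideals of the line $\m=0$ and of the graph $v=zu$. Thus the closed fibre is $Y_{i+1}$. The family is unchanged over the points of $\Spec A_{i+1}$ at which $\cY_i\to\Spec A_i$ is smooth. The other points have codimension at least two, because they are not generic in their fibres and do not lie in a generic fibre.

Put $A=A_n$. There is then a regular sequence $a,b$ in $A$ such that $\cY_n\to\cY_0\otimes A$ is an isomorphism off $V(a,b)$. In case (a) let $\cR=\hat A$ and $\cY=\cY_n\otimes_A\cR$. In case (b) let $\cR$ be the complete local ring of $\cY_0\otimes A$ at $p$, and let $\cY$ be the pullback of $\cY_n$ to $\Spec\cR$. Then $\cY$ is projective over $\cR$ and flat over $A$, with closed fibre $\hat Y$. Let $\cY^\circ\subset\cY$ be the complement of $V(a,b)$.

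\emph{Step 2: the complexes.} We have $\Ext^2(E_i,E_i)=H^2(\O)=0$. By deformation theory and Grothendieck's existence theorem for complexes \cite[\S5.3]{Lurie}, $E_i$ lifts to a perfect complex $\cE_i$ on $\cY$. Twisting $\cE_2$ by a line bundle that is trivial on $\hat Y$, we arrange that $\det\cE_1\cong\det\cE_2$. By Nakayama's lemma $\sEnd_0(\cE_i)$ is acyclic. Hence $\cE_i$ is invertible on $\cY^\circ$. In case (a) this is Lemma \ref{cubic} on geometric fibres, and in case (b) it holds because $\cY^\circ$ is the preimage of an open set of $\Spec\cR$ and is isomorphic to it.

The complex $M_{ij}=\RHom(\cE_i,\cE_j)$ has finite cohomology over $\cR$, and $M_{ij}\otimes_Ak$ lies in degrees $\ge0$. By the local criterion of flatness, $M_{ij}$ has Tor-amplitude $\ge0$ over $A$. So $M_{ij}\otimes_A\mathbf R\Gamma_{(a,b)}(A)$ lies in degrees $\ge2$. Therefore restriction to $\cY^\circ$ is bijective on $\Ext^{\le0}(\cE_i,\cE_j)$. On $\cY^\circ$ the two complexes are shifts of the same line bundle. The shifts agree, since there are no negative Ext groups in either direction. An isomorphism on $\cY^\circ$ and its inverse now extend to mutually inverse maps on $\cY$. Restrict them to $\hat Y$.
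\end{proof}

\section{Embeddings for projective curves}

\subsection{Preliminaries: The kernel}
For a curve $Y$ we have $K_0(Y)=\mathbb Z\oplus\Pic Y$, and Riemann--Roch gives
\begin{equation}\label{RR}
\chi(F,G)=\rk F\rk G\,\chi(\O_Y)+\rk F\deg G-\rk G\deg F.
\end{equation}
Let $\Phi\colon\perf X\to\perf Y$ be an embedding between curves. Write
\[ E_L=\Phi(L),\qquad E=\Phi(\O_X),\qquad P_x=\Phi(k(x)) \]
for $L\in\Pic X$ and smooth points $x\in X$. We call $\Phi$ \emph{normalized} if $\rk E_L=1$ for all $L$.

If all $P_x$ have rank zero, then $1=\chi(E,P_x)=\rk E\deg P_x$, so a shift of $\Phi$ is normalized. This is the case when $\chi(\O_Y)\ne0$, because $\chi(P_x,P_x)=0$. Computing $\chi(E,E)$ now shows in all cases that \emph{$X$ and $Y$ have the same genus} $g$.

By \cite[Corollary 9.13]{LO}, $\Phi$ is the integral functor of a kernel $\cK\in D^b(X\times Y)$. Let $\Sigma=\supp\cK$. The fibre $\Sigma_x\subset Y$ is the support of $\Phi(\O_D)$, for any nonzero effective Cartier divisor $D$ supported at $x$. This object is indecomposable, so \emph{$\Sigma_x$ is nonempty and connected}.

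Suppose that $\Phi$ is normalized. Since the genera agree, each $\sEnd_0(E_L)$ is acyclic, so its support is a union of components. Put
\[ B=\bigcup_L\supp\sEnd_0(E_L),\qquad U=Y\setminus B. \]
For $y\in Y$, let $\cK_y$ be the restriction of $\cK$ to $X\times\{y\}$. Then
\begin{equation}\label{fibre}
\mathbf R\Gamma(X,\cK_y\otimes L)=E_L\otimes k(y).
\end{equation}
For $y\in U$ this is one-dimensional for every $L$, so $\cK_y$ is a shifted skyscraper of length one. Over $U$ the kernel is therefore, locally, a shifted flat family of such skyscrapers. So it is an invertible complex on the graph of a morphism $f\colon U\to X$, and
\begin{equation}\label{graph}
\Phi(-)|_U\cong E\otimes f^*(-).
\end{equation}

Now assume only that $\rk E\ne0$. Let $\Psi$ be the right adjoint of $\Phi$ on quasi-coherent complexes, and put $\Theta(G)=\Psi(E\otimes G)$. Then
\[ \RHom(A,\Theta G)=\RHom(\Phi A,E\otimes G). \]
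Full faithfulness gives $\Theta(\O_Y)=\O_X$, and Serre duality gives $\Theta(\omega_Y)=\omega_X$. Applying $\Theta$ to sections gives a linear map
\[ \theta\colon H^0(\omega_Y)\to H^0(\omega_X), \]
dual to $\tau=\operatorname{tr}\circ\Phi\colon H^1(\O_X)\to H^1(\O_Y)$. The map $\theta$ is bijective. Indeed, $E$ has full support, so a nonzero form $s$ gives a nonzero map $E\to E\otimes\omega_Y$, and this map is adjoint to $\theta(s)$.

Finally, $\delta(L)=\det E_L\otimes(\det E)^{-1}$ defines a homomorphism $\delta\colon\Pic X\to\Pic Y$, by the description of $K_0$. It is algebraic because $\cK$ acts in families. Its differential is $\tau$, since the trace is the derivative of the determinant. So $\delta\colon\Pic^0X\to\Pic^0Y$ is an \'etale isogeny.

\subsection{Preliminaries: Genus zero}

\begin{lemma}\label{embedded}
Let $\Gamma$, $\Gamma'$ and $V(t)$ be distinct irreducible curves in $\Spec k[[w,t]]$. Let $F,F'$ be perfect complexes with $\Gamma\subset\supp F\subset\Gamma\cup V(t)$ and $\Gamma'\subset\supp F'\subset\Gamma'\cup V(t)$. Then some cohomology module of $F^\vee\otimes F'$ has a nonzero submodule of finite length.
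\end{lemma}
\begin{proof}
Choose $w$ so that $V(w)\ne\Gamma,\Gamma'$. For a complex $G$ with finite cohomology over $k[[w]]$,
\begin{equation}\label{semi}
\dim_{k((w))}H^*(G[1/w])\le\dim_kH^*(G|_{w=0}),
\end{equation}
with equality if $H^*(G)$ has no $w$-torsion.

A perfect torsion complex over a discrete valuation ring with uniformizer $t$ is a sum of shifts of modules $\O/t^{\lambda_i}$. This defines a partition $\lambda$, which is unchanged by duality. For two such complexes, the cohomology of the tensor product has total length $\langle\lambda,\mu\rangle=2\sum_{i,j}\min(\lambda_i,\mu_j)$. Let $\lambda,\mu$ be the partitions of $F,F'$ at the generic point of $V(t)$. Let $\lambda^0,\mu^0$ be those of their restrictions to $w=0$.

Applying \eqref{semi} to $F\otimes\O/t^m$ gives $\langle\lambda,(m)\rangle\le\langle\lambda^0,(m)\rangle$ for all $m$, and similarly for $\mu$. Applying it to $F$ gives $|\lambda|<|\lambda^0|$, because $\Gamma$ also contributes to the left side. So $\langle\lambda,(m)\rangle<\langle\lambda^0,(m)\rangle$ when $m\ge\max\lambda^0$. By symmetry assume $\max\mu^0\ge\max\lambda^0$. Then
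\[ \langle\lambda,\mu\rangle\le\langle\lambda,\mu^0\rangle<\langle\lambda^0,\mu^0\rangle. \]
Thus \eqref{semi} is strict for $F^\vee\otimes F'$. Its cohomology is supported on $V(t)$ and has $w$-torsion.
\end{proof}

\begin{proposition}\label{zero}
If $g=0$, there is a contraction $f\colon Y\to X$. It has the following property. If $G$ is a component of $Y$ on a nonempty open subset of which $E$ is invertible and $\Phi\cong E\otimes_k(-)|_q$ for a point $q\in X$, then $f(G)=q$.
\end{proposition}
\begin{proof}
Assume that $\Phi$ is normalized. For a component $C\subset X$ put $L_C=\rho_C^*\O(1)$. The retractions identify $X$ with the reduced subscheme of $\prod_CC$ given by
\begin{equation}\label{tree}
x_C=\rho_C(C')\quad\text{or}\quad x_{C'}=\rho_{C'}(C),\qquad\text{for all }C\ne C'.
\end{equation}
Indeed, \eqref{tree} says that the subtrees $\rho_C^{-1}(x_C)$ meet pairwise, and then they have a common point. There are no higher Ext groups among $\O_X$ and the $L_C$, and
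\[ \Hom(\O_X,L_C)=k^2,\qquad\Hom(L_C,\O_X)=0,\qquad\Hom(L_C,L_{C'})=k. \]
For $C\ne C'$, a generator of the last space induces a map $H^0(L_C)\to H^0(L_{C'})$ of rank one. Its kernel consists of the sections vanishing at $\rho_C(C')$, and its image of those vanishing at $\rho_{C'}(C)$.

Let $\tilde Y\to Y$ replace each singular point by a \emph{new line} that meets the branches at distinct nodes. This is a contraction, so we may pull $\Phi$ back to $\tilde Y$. By successively blowing up smooth points of the closed fibre of $\PP^1_{k[[t]]}$, we realize $\tilde Y$ as the closed fibre of a regular surface $\cY$. The objects $E$ and $E_{L_C}$ lift to perfect complexes $\cE$ and $\cE_C$ on $\cY$. Their Hom modules are free and commute with base change, and all other Ext groups vanish. On the generic fibre they are exceptional, so there $\cE$ is a line bundle in even degree and $\cE_C\cong\cE(1)$.

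The lattice $\Lambda_C=\Hom(\cE,\cE_C)$ thus defines a birational map $\varphi_C\colon\cY\dashrightarrow\PP(\Lambda_C)$, whose target has closed fibre $C$. For $x\in C$ smooth on $X$, lift the section vanishing at $x$ to $\Lambda_C$, and let $\cP_x$ be its cone. Its closed fibre is the pullback of $P_x$. Its generic fibre is a point, whose closure is a section $\Gamma_x\subset\cY$.

For $x\ne x'$ the complex $\cP_x^\vee\otimes\cP_{x'}$ is supported on $\tilde Y$, and it is acyclic by Nakayama's lemma. So its cohomology sheaves have no subsheaves of finite length, and Lemma \ref{embedded} gives $\Gamma_x\cap\Gamma_{x'}=\emptyset$. For general $x$ we have $\varphi_C^{-1}(x)=\Gamma_x\cap\tilde Y$. Hence $\varphi_C^{-1}$ contracts no curve, and $\varphi_C$ is a morphism by Zariski's main theorem. It maps one component $D$ of $\tilde Y$ isomorphically to $C$ and collapses the others.

We claim that $D$ is not a new line. The divisor of $\cP_x$ is $\Gamma_x+V_x$, with $V_x$ vertical. It represents $\det\cE_C\otimes(\det\cE)^{-1}$, which is independent of $x$ and has degree zero on the new lines. For general $x$, the $V_x$ therefore differ by integer multiples of $\tilde Y$. Choose general $x\ne x'$ for which the multiple is even, and write $V=V_x=\sum m_GG$. By d\'evissage,
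\[ 0=-\chi(\cP_x,\cP_{x'})=(\Gamma_x+V_x)\cdot(\Gamma_{x'}+V_{x'})\equiv V^2\pmod2, \]
where $\chi$ is the alternating sum of lengths. Every node $G\cap G'$ of $\tilde Y$ lies on exactly one new line. So
\[ V^2=-\sum_{\text{nodes}}(m_G-m_{G'})^2\equiv\sum_{I\text{ new}}V\cdot I=-\sum_{I\text{ new}}\Gamma_x\cdot I\pmod 2. \]
Hence $\Gamma_x$ meets no new line, as claimed.

Thus $\varphi_C$ descends to a morphism $f_C\colon Y\to C$. A generator of $\Hom(\cE_C,\cE_{C'})$ gives a map $\Lambda_C\to\Lambda_{C'}$. It sends the sections vanishing at $\varphi_C(y)$ to sections vanishing at $\varphi_{C'}(y)$. This holds on the generic fibre, hence for all $y$. On the closed fibre it is condition \eqref{tree}. So $f=(f_C)$ maps $Y$ to $X$, and it is a contraction by Lemma \ref{criterion}.

For the last assertion, let $y\in G$ be general. Then $\cE^\vee\otimes\cE_C$ is a line bundle near $y$, and evaluation of $\Lambda_C$ at $y$ is evaluation at $\rho_C(q)$. So $f_C(y)=\rho_C(q)$.
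\end{proof}

\subsection{Preliminaries: Removing a tail}
Let $g\ge1$ and $\rk E\neq0$. Let $\Delta$ be empty or, if $\Phi$ is normalized, a finite set of smooth points of $U$. In the latter case $\Theta(k(y))=k(f(y))$ for $y\in\Delta$, by \eqref{graph}. So $\Theta(\omega_Y(\Delta))$ is a sheaf, and there is an exact sequence
\begin{equation}\label{poles}
0\to\omega_X\to\Theta(\omega_Y(\Delta))\to\bigoplus_{y\in\Delta}k(f(y))\to0.
\end{equation}

\begin{lemma}\label{remove}
Suppose that $Y'=Y^s$ is connected and contains $\Delta$. Let $T$ be a tail, attached at a point $y$ where $\sEnd(E)$ is balanced. If $E$ has total rank at least three on a component of $Y'$ through $y$, then $\perf X$ embeds in $\perf T^c$.
\end{lemma}
\begin{proof}
By Lemma \ref{balanced}(2), $s$ generates $\omega_{Y',y}$. So $T$ is a connected component of the support of the cone of $s\colon\O_Y\to\omega_Y(\Delta)$. Let $Q$ be the corresponding direct summand of the cone. A complex $M$ is balanced at $y$ exactly when $M\otimes Q$ is acyclic. We first show that $E\otimes Q\cong G\otimes_kV$ for some complex $G$ and a graded vector space $V$ of dimension at least three.

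Suppose $y$ is smooth on $Y'$. Torsion in $\mathcal H^i(r_*\sEnd E)_y$ gives a nonzero class in $\Ext^i(E,E)$ that vanishes generically on $Y'$. Since $\Ext^*(E,E)=H^*(\O_X)$, this forces $i=1$. But the self-duality in Lemma \ref{balanced}(2) exchanges torsion in degrees $i$ and $1-i$, so there is none. By Lemma \ref{balanced}(1), the algebra $\mathcal H^*(r_*\sEnd E)_y$ is then $\mathcal H^*\sEnd(E|_{Y'})_y$ modulo torsion. This is a graded matrix algebra over $\O_{Y',y}$, whose size is the total rank of $E$. Its matrix units give $E\cong F\otimes_kV$ near $T$, with $r_*\sEnd(F)=\O_{Y'}$.

Suppose $y$ is singular on $Y'$, and put $V=E\otimes k(y)$. By Lemma \ref{balanced}(1) we have $\Ext^*_T(E|_T,E|_T)=\End(V)$. Hence $E|_T\cong F\otimes_kV$, where $F$ is an exceptional object on $T$ with fibre $k$ at $y$. Let $\m\subset\O_{Y'}$ be the ideal of $y$, which is also the ideal of $T$ in $Y$. Near $y$ we have $\m\omega_Y\subset\omega_{Y'}=\O_{Y'}s$, so $\m\omega_Y\subset\m\m^{-1}s=\m s$. Therefore $Q=[\O_T\to\omega_Y/\m s]$ is a complex of $\O_T$-modules, and $E\otimes Q$ again has the required form.

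Now $\Theta(Q)=\Psi(G)\otimes_kV$ is a summand of the cone of $\O_X\to\Theta(\omega_Y(\Delta))$. This cone has total rank at most two on each component, so $\Theta(Q)$ has finite support. Also $\mathbf R\Gamma(\Theta Q)=\mathbf R\Gamma(\sEnd E\otimes Q)=0$. Hence $\Theta(Q)=0$, which means that $\Phi(A)^\vee\otimes E$ is balanced at $y$ for every $A\in\perf X$.

Let $L$ be a line bundle with $H^0(L)\ne0$. Such bundles generate $\perf X$. In the smooth case, Lemma \ref{balanced}(3) gives
\[ E_L\cong\bigl(F\otimes r^*r_*(F^\vee\otimes E_L)\bigr)\oplus G_1 \]
near $T$, where $G_1$ is supported on $T$ and $\RHom(E,G_1)=0$. In the singular case, Lemma \ref{balanced}(1) shows that restriction to $y$ is bijective on $\Ext^*_T(F,E_L|_T)$ and on $\Ext^*_T(E_L|_T,F)$. So $E_L|_T$ is a sum of shifts of $F$ and of a complex $G_1$, where $G_1$ is supported on $T\setminus\{y\}$ and $\RHom(E,G_1)=0$. In both cases $G_1$ is a direct summand of $E_L$ on all of $Y$. Since $E_L$ is indecomposable and $\Hom(E,E_L)\ne0$, we get $G_1=0$.

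In the smooth case, extend $F$ to $Y$ as an invertible complex off $T$, and let $r_1\colon Y\to T^c$ be the retraction. The embedding $F\otimes r_1^*\colon\perf T^c\to\perf Y$ has thick image containing all these $E_L$, so $\Phi$ factors through it. In the singular case, every $\Phi(A)|_T$ is a sum of shifts of $F$. Then $\Phi(A)^\vee\otimes\Phi(A')\otimes I_{T^c}$ is acyclic for all $A,A'$, so $\Phi(-)|_{T^c}$ is fully faithful.
\end{proof}

\subsection{The Proof of Theorem A}
A contraction gives an embedding by the projection formula. Conversely, let $\Phi$ be an embedding.

By \eqref{RR} the Euler form of $X$ has rank at most two. A connected component of dimension $d$ contributes at least $d+1$ to this rank, as the powers of an ample bundle show. So $X$ is a curve, one point, or two points. By \eqref{RR}, an exceptional object on $Y$ has rank $\pm1$ and forces $g(Y)=0$. Any two of them satisfy $\chi(F,G)+\chi(G,F)=\pm2$. This excludes two points and settles the case of one point.

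So $X$ is a curve, and by Proposition \ref{zero} we may assume $g\ge1$. We use induction on the number of components of $Y$. Since $Y\to T^c$ is a contraction for any tail $T$, we may assume that Lemma \ref{remove} applies to none of the functors $\Phi(L\otimes-)$.

\medskip\noindent\emph{Step 1: normalization.}
Suppose that some $P_x$ has nonzero rank. Then $g=1$, and after twisting by a line bundle on $X$ we have $|\rk E|\ge3$. Take $\Delta=\emptyset$. The map $s\colon\Ext^i(E,E)\to\Ext^i(E,E\otimes\omega_Y)$ is a nonzero map of one-dimensional spaces for $i=0$, and by duality also for $i=1$. So $\sEnd(E)$ is balanced everywhere. Hence $Y$ has no tails, and $\omega_Y$ is trivial by Lemma \ref{core}(3).

The spherical twists \cite{ST} along $\O_Y$ and a smooth point generate the action of $\mathrm{SL}_2(\mathbb Z)$ on the vectors $(\rk,\deg)$. Since $\chi(P_x,P_{x'})=0$ and $\chi(E,P_x)=1$, all $P_x$ have the same primitive vector. Composing $\Phi$ with twists moves it to $(0,1)$. Thus we may always assume that $\Phi$ is normalized.

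Apply Proposition \ref{structure} to a finite sum $N$ of complexes $\sEnd_0(E_L)$ with support $B$. This fixes $\Delta$ and $Y'$. Suppose that a tail is attached at a point $y\in\supp r_*N$. The cohomology of $r_*N$ is torsion-free, so one of these $E_L$ has total rank greater than one on a component of $Y'$ through $y$. This total rank is odd. Also $\sEnd(E_L)=\O_Y\oplus\sEnd_0(E_L)$ is balanced at $y$, so Lemma \ref{remove} would apply. Hence there is no such tail.

\medskip\noindent\emph{Step 2: the case $B=Y$.}
Here $Y=Y'$ and $s\colon\O_Y\to\omega_Y$ is an isomorphism, so $\theta(s)\colon\O_X\to\omega_X$ is one too. By Lemma \ref{cubic}, $Y$ is reducible. Since $\delta$ is an isogeny on $\Pic^0$, Lemma \ref{bridges} shows that $X$ and $Y$ are pinchings of bridges of the same type.

Suppose that $X$ has more components than $Y$. Then some $L$ of nonzero multidegree has $\delta(L)\in\Pic^0Y$. After twisting $L$ by an element of $\Pic^0X$, we have $\delta(L)=\O_Y$. Proposition \ref{rigid}(a) gives $E_L\cong E$, so $L\cong\O_X$, which is absurd. Now Lemma \ref{bridges}(2) gives a contraction of the bridges, and it descends to a contraction $Y\to X$.

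\medskip\noindent\emph{Step 3: decomposing $X$.}
From now on $U\ne\emptyset$. By Step 1, each connected component $B_j$ of $B$ is one of the following:
\begin{itemize}
\item a tail attached at a smooth point of $Y'$;
\item a bridge as in Lemma \ref{bridges}(4), along which $s$ trivializes $\omega_Y$.
\end{itemize}
In both cases a contraction collapses $B_j$ to a point. Let $\hat Y_j$ be the base change of $Y$ to the complete local ring at that point. Put
\[ W_j=\{x\in X:\Sigma_x\cap B_j\ne\emptyset\}. \]

The closed set $W_j$ is connected. Otherwise, by properness, $\cK$ would decompose on $X\times\hat Y_j$. Then $E_L|_{\hat Y_j}$ would decompose for sufficiently ample $L$, although its endomorphism ring is the local ring $H^0(\O_{\hat Y_j})$.

Call the limit of $f$ along a branch of $\overline U$ at a point of $B_j$ an \emph{end} of $B_j$. The ends of $B_j$ lie in $W_j$, since $\Sigma$ is closed. Since no $\Sigma_x$ is empty, $X=\overline{f(U)}\cup\bigcup_jW_j$.

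Let $x$ be a general point of a component $C\subset X$. Then $\Sigma_x$ is connected, and its open subset $f^{-1}(x)$ is finite. So exactly one of two things happens:
\begin{itemize}
\item $\Sigma_x\subset B_j$ for a single $j$. Then $C\subset W_j$.
\item $\Sigma_x$ is one point of $U$. Then \eqref{graph} and $\End(P_x)=k$ show that $f$ is an isomorphism over a neighbourhood of $x$. We call such a component $C$ \emph{ordinary}.
\end{itemize}
At a general point of an ordinary component, \eqref{graph} shows that $\tau$ sends the class of a principal part to the class of the same principal part on $Y$. Dually,
\begin{equation}\label{ordinary}
\theta(s')=f_*s'\text{ on ordinary components, for all }s'\in H^0(\omega_Y).
\end{equation}

We have $\mathbf R\Gamma(\Theta G)=\mathbf R\Gamma(G)$ for $G=\O_Y$, $\omega_Y$, $\omega_Y(\Delta)$, and $k(y)$ with $y\in U$, since $\sEnd_0(E)\otimes G$ is acyclic. In particular, each map $k(f(y))\to\omega_X[1]$ arising from \eqref{poles} is nonzero. As $\Ext^1(k(x),\omega_X)=k$ for all $x$, the sheaf $\Theta(\omega_Y(\Delta))$ is the direct sum of $\sHom(I_{f(\Delta)},\omega_X)$ and a torsion sheaf. So $\theta$ extends to a surjection
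\[ \theta\colon\Omega(Y,\Delta)\to\Omega(X,f(\Delta)). \]
By adjunction, $\theta(s')$ is nonzero at a general point $x$ if and only if the map of one-dimensional spaces
\begin{equation}\label{value}
s'\colon\mathbf R\Gamma(P_x^\vee\otimes E)\to\mathbf R\Gamma(P_x^\vee\otimes E\otimes\omega_Y(\Delta))
\end{equation}
is an isomorphism.

If $W_j$ is a point, we extend $f$ to $B_j$ as the constant map. Suppose that $W=W_j$ is a curve. Then
\[ W^*=W^c\cup f(\Delta)=\overline{f(U)}\cup\bigcup_{i\ne j}W_i, \]
and each connected component of this set meets $f(\Delta)$. Put $Z'=W\cap W^*$. By Lemma \ref{forms},
\begin{equation}\label{count}
\dim\theta\bigl(\Omega(Y,\Delta)\bigr)|_W=g(W)+\len Z'-1.
\end{equation}
The points of $Z'$ are exactly the ends of $B_j$. The ends clearly lie in $Z'$. Conversely, let $x\in Z'$. If $\Sigma_x\not\subset B_j$, then $\Sigma_x$, being connected, contains a component of $\overline U$ that meets $B_j$, and $f=x$ on it. If $\Sigma_x\subset B_j$, then $x$ lies in no other $W_i$. So $x\in\overline{f(U)}$, and $x$ is a limit of $f$ at a point of $\Sigma_x$.

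\medskip\noindent\emph{Step 4: tails.}
Let $B_j=T$ be a tail attached at $y$. Suppose that $\theta(s)$ is nonzero on a component of $W$. For general $x$ in that component, \eqref{value} shows that $P_x^\vee\otimes E$ is balanced at $y$. Near $y$ we have $r_*\sEnd(E)=\O_{Y'}$ and $r_*(E^\vee\otimes P_x)=k(y)$. Since $P_x$ is indecomposable, Lemma \ref{balanced}(3) gives $P_x\cong E\otimes r^*k(y)$ for all these $x$, which is impossible. As $s$ is general, $\theta(s')|_W=0$ for every $s'$. By \eqref{count}, $W$ has genus zero and $Z'$ is one reduced point $q$. Let $\rho\colon X\to W$ be the retraction.

Form a curve $Y_0$ by attaching a line to $T$ at $y$, and identify the completion of this line at $y$ with $\hat\O_{Y',y}=k[[w]]$. On $U$ the functor $\Phi\rho^*$ is $E\otimes_k(-)|_q$. By formal gluing \cite[\S5]{Bhatt}, the dg category of perfect complexes on $Y_0$ is the fibre product of those on $\hat Y_j$ and on $Y_0\setminus T$ over that on $\Spec k((w))$. So there is a functor $\Phi_0\colon\perf W\to\perf Y_0$ that agrees with $\Phi\rho^*$ on $\hat Y_j$, and with a shift of $\O\otimes_k(-)|_q$ on $Y_0\setminus T$.

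The category $\perf W$ is generated by $\O_W$ and the sheaves $k(x)$ for general $x$. On pairs of these generators that involve some $k(x)$, the functor $\Phi_0$ is fully faithful, because $P_x$ is supported on $T$. It is fully faithful on $(\O_W,\O_W)$ because $g(Y_0)=0$ and the part of $\sEnd_0(E)$ supported on $T$ is acyclic. So $\Phi_0$ is an embedding. Proposition \ref{zero} gives a contraction $Y_0\to W$ that sends the attached line to $q$. Its restriction to $T$ extends $f$.

\medskip\noindent\emph{Step 5: bridges.}
Let $B_j=S$ be a bridge. As $s$ trivializes $\omega_Y$ along $S$, \eqref{value} shows that $\theta(s)$ is nonzero on every component of $W$. Any $s'\in\Omega(Y,\Delta)$ equals $us$ near $S$, for a function $u$ that is constant on $S$. For general $x\in W$, this function acts on $P_x$ by that constant. Hence
\begin{equation}\label{kernel}
s'|_S=0\iff\theta(s')|_W=0,
\end{equation}
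and both sides of \eqref{count} equal one. There are two possibilities. Either $(W,Z')$ is a bridge, or $g(W)=1$ and $Z'$ is one reduced point $q$. In the second case $\theta(s)|_W$ spans $H^0(\omega_W)$ and is nonzero on every component, so it trivializes $\omega_W$.

\emph{In the second case, $q$ is singular on $W$.} Choose $s_0\in H^0(\omega_Y)$ such that $\theta(s_0)$ generates $H^0(\omega_W)\subset H^0(\omega_X)$. By \eqref{kernel}, $s_0$ trivializes $\omega_Y$ along $S$. So it is nonzero on a component $D\subset\overline U$ that meets $S$. By \eqref{ordinary} the map $f$ is constant on $D\cap U$, and its value is the end $q$. Take general points $y\ne y'$ of $D$ and a nonzero map $\epsilon\colon k(y)\to\O_Y[1]$. Then $s_0\epsilon$ is nonzero on cohomology, and so is $\theta(s_0)\Theta(\epsilon)$. Since $\theta(s_0)$ factors through $\O_W$, pushing forward along the retraction $X\to W$ gives a nonzero map $k(q)\to\O_W[1]$ on $W$. Its composite with $\O_W[1]\to k(q)[1]$ vanishes, because the composite of $\epsilon$ with $\O_Y[1]\to k(y')[1]$ does. This cannot happen at a smooth point.

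By Lemma \ref{bridges}(3), in the second case $W$ is the pinching of a bridge at $q$, and we put $\bar W=W$. In the first case $\bar W$ denotes the pinching of $W$.

\emph{The types of $S$ and $W$ agree.} Suppose that one of them is additive. By Lemma \ref{forms}, some global regular form is nonzero on it. By \eqref{kernel} and the bijectivity of $\theta$ on global forms, this then holds for both. Collapsing the complements gives morphisms $Y\to\bar S$ and $X\to\bar W$. The images of $H^1(\O_{\bar S})$ and $H^1(\O_{\bar W})$ under pullback are the annihilators of the forms that vanish on $S$ and on $W$. They are lines, and they correspond under $\tau$. So the homomorphisms
\[ \Pic^0\bar W\to\Pic^0X\xrightarrow{\ \delta\ }\Pic^0Y\leftarrow\Pic^0\bar S \]
have the same nonzero image on Lie algebras. A torus and a unipotent subgroup of $\Pic^0Y$ have no common nonzero tangent vector. Hence both types are additive.

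\emph{$W$ has no more components than $S$.} Suppose otherwise. Then there is a line bundle $L$, of nonzero degree on some component $C\subset W$, such that $\delta(L)$ has degree zero on all components of $S$. It follows that $\delta(L)$ is trivial on $\hat Y_j$. Let $n\in\mathbb Z$, and let $c$ be the contraction of $S$. By \eqref{graph}, the negative cohomology sheaves of $c_*(E^\vee\otimes E_{L^n})$ and $c_*(E_{L^n}^\vee\otimes E)$ have finite length near $c(S)$. They vanish there, because the global negative Ext groups vanish. By Lemma \ref{planar} and Proposition \ref{rigid}(b),
\[ E_{L^n}|_{\hat Y_j}\cong E|_{\hat Y_j}\qquad\text{for all }n. \]
By \eqref{fibre}, $\dim H^*(\cK_y\otimes L^n)$ is then bounded in $n$ for each $y\in S$. As $\deg L|_C\ne0$, no $\cK_y$ with $y\in S$ contains $C$ in its support.

So for general $x\in C$ the connected set $\Sigma_x$ is finite, hence a single point $y\in S$. Since $\End(P_x)=k$ and $\Ext^{<0}(P_x,P_x)=0$, the standard argument of \cite{BO} shows that $P_x$ is a shift of $k(y)$. For every line bundle $L'$, the space $\RHom(E_{L'},P_x)$ is one-dimensional. Thus every $E_{L'}$ is invertible at $y$, contradicting $y\in B$.

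We can now extend $f$ over $S$ by Lemma \ref{bridges}(2), followed by the pinching in the second case. In the additive case we choose the extension so that $f_*s=\theta(s)$ on $W$. By \eqref{kernel}, this equality then holds for every $s'$. If $Z'$ has two points, then $S$ is multiplicative, so exactly two branches of $\overline U$ meet $S$. Their ends are the two points of $Z'$, and we match the points of $S\cap S^c$ with them accordingly. Otherwise there is only one end, and $S\cap S^c$ maps to it.

\medskip\noindent\emph{Step 6: conclusion.}
We have constructed a map $f\colon Y\to X$ that is induced by a morphism on the normalization. Each component of $X$ is the birational image of exactly one component of $Y$. It remains to check the condition on forms in Lemma \ref{criterion}.

Let $s'\in H^0(\omega_Y)$. The form $f_*s'-\theta(s')$ vanishes on the ordinary components by \eqref{ordinary}. It vanishes on the $W_j$ that come from tails, where both terms are zero, and on the additive $W_j$ by construction. On the multiplicative $W_j$ it has at most simple poles. At each point $x\in X$, the residues of $\theta(s')$ sum to zero. So do those of $f_*s'$: sum the residues of $s'$ over all branches at all points of $f^{-1}(x)$, and apply the residue theorem to the collapsed components. Therefore $f_*s'-\theta(s')$ is a section of $\omega_X$, and so is $f_*s'$.

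If $f_*s'=0$, then $\theta(s')=0$ by \eqref{ordinary}, Step 4 and \eqref{kernel}, so $s'=0$. By Lemma \ref{criterion}, $f$ is a contraction. \qed

\begin{proof}[Proof of Corollary B]
(1) There are contractions in both directions, so $X$ and $Y$ have equally many components. A contraction between them is then finite, hence an isomorphism.

(2) After composing with an autoequivalence as in Step 1, we may assume that $\Phi$ is normalized. Then $B=\emptyset$. For $g=0$ this holds because the exceptional objects on $\PP^1$ are shifted line bundles. For $g=1$ it is Lemma \ref{cubic}, and for $g\ge2$ it follows from Proposition \ref{structure}. So $\Phi\cong E\otimes f^*$, with $E$ invertible and $f\colon Y\to X$ a morphism. Full faithfulness makes $f$ a contraction. It is finite since $Y$ is integral, so it is an isomorphism.
\end{proof}

\end{document}
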